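# Exponentially many stable jittering regimes in limit-cycle oscillators with pulsatile delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase oscillator that receives its own pulses after a delay can have exponentially many periodic "jittering" solutions with unequal interspike intervals. For oscillators with several variables, the evidence has been numerical and experimental. We prove that oscillators of any dimension, with pulses of finite width, have exponentially many coexisting *stable* jittering regimes at *every* sufficiently large delay. The hypotheses are explicit, concern only the response to a single pulse, and do not involve the delay. The multistability thus survives perturbations that destroy the multi-jitter bifurcation itself. For the phase model we find the exact exponent. For the FitzHugh–Nagumo relaxation oscillator we verify the hypotheses analytically and obtain more than $2^{\tau/T_0}$ stable regimes, where $\tau$ is the delay and $T_0$ is the free period in the relaxation limit.

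---

Neurons in recurrent loops, lasers and electronic circuits often receive their own pulses back after a delay, and they may then sustain many different spike patterns [1–3]. Klinshov, Lücken, Shchapin, Nekorkin and Yanchuk [4] related this multistability to the slope of the phase resetting curve (PRC). In a phase oscillator with $P$ interspike intervals (ISIs) per delay, regular spiking loses stability through $P$ multipliers at once when the slope passes $-1$. At least $(2^{P+1}-2)/(P+1)$ "jittering" solutions branch off in this multi-jitter bifurcation, far more than the linear number produced by the reappearance of periodic orbits [5]. The construction was extended to patterns with more than two ISIs [6] and to rings of oscillators [7]. In this letter we prove that exponential multistability occurs in limit-cycle oscillators of any dimension, and we give its rate in terms of the single-pulse response.

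Two gaps separate the known count from such a statement. First, the count in [4] includes unstable solutions, as well as solutions that exist at different delays. Second, the theory in [4,6] assumes that the oscillator forgets each pulse within one cycle, which is only approximately true of a limit cycle [8]. The ordinary persistence of stable orbits does not close this gap, because its tolerance depends on the orbit and may shrink to zero as the delay grows. We therefore need estimates that are uniform in both the delay and the pattern.

We consider an oscillator with pulsatile delayed feedback,

$$\dot x=F(x)+G\big(x,x(t-\tau)\big),\qquad x\in\mathbb R^d,\tag{1}$$

with smooth $F$ and $G$. A spike is a transversal crossing of a threshold surface $\Sigma$. The $j$-th spike has a time $t_j$ and a position $y_j\in\mathbb R^{d-1}$ on $\Sigma$, with $y=0$ on the free cycle. The feedback is pulsatile in the sense that $G$ vanishes unless $x(t-\tau)$ lies in a closed set $W$. On the solutions considered, $W$ is visited only within a time $\theta_0$ after each spike.

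Suppose that one pulse arrives in each ISI, more than $\theta_0$ away from both of its ends. The oscillator then moves freely while it emits a pulse, so the shape of the pulse is determined by $y_j$. Integrating (1) from one spike to the next gives the exact map

$$t_{j+1}=t_j+T(\psi_j,y_j,y_{j-P}),\qquad y_{j+1}=Y(\psi_j,y_j,y_{j-P}),\qquad \psi_j=t_{j-P}+\tau-t_j .\tag{2}$$

The functions $T(\psi,y,y')$ and $Y(\psi,y,y')$ describe the response to one pulse and depend on neither $\tau$ nor $P$. Instantaneous kicks and triggered pulses of fixed shape lead to (2) without the argument $y'$. The phase model of [4] is the case with no $y$ and $T=1-Z(\psi)$, where $Z$ is the PRC. In general we call $\alpha=-T_\psi$ the *slope* and $R=T-\psi$ the *response time*. Subscripts $\psi,y,y'$ denote partial derivatives.

By a *regime* we mean a solution of (2) whose ISIs and positions $y_j$ repeat after $P+1$ steps. It is *stable* if the multiplier $1$, which corresponds to time shifts, is simple and all other multipliers lie inside the unit circle. A stable regime is also orbitally asymptotically stable for (1), since any nearby history produces a nearby solution of (2) after one round trip. Let $\mathcal N(\tau)$ be the number of stable regimes that coexist at the delay $\tau$, counted over all $P$ and up to time shifts.

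Let us first see that the multi-jitter bifurcation cannot be relied on in this setting. Take $d=2$ and pulses of fixed shape, and linearize (2) at regular spiking with $|Y_y|<1$. Perturbations proportional to $\lambda^j$ satisfy

$$\lambda-1=B(\lambda)(\lambda^{-P}-1),\qquad B(\lambda)=-\alpha+\frac{T_yY_\psi}{\lambda-Y_y}.$$

For $\lambda=e^{i\omega}\neq1$ this requires $|B|=|B+\lambda-1|$, that is,

$$1+\alpha=T_yY_\psi\,\frac{1-Y_y+2\cos\omega}{1-2Y_y\cos\omega+Y_y^2}.$$

If $T_yY_\psi=0$, all frequencies satisfy this condition at $\alpha=-1$. Otherwise the right-hand side is strictly monotone in $\cos\omega$, and at most one conjugate pair can be critical, whatever $P$ is. An arbitrarily weak memory of the previous pulse therefore splits the bifurcation.

The multistability rests on a more robust property. In any regime the response time $t_{j+1}-t_{j-P}-\tau$ is the same for all $j$. This is the basis of the construction in [6]. Suppose accordingly that there are phases $\varphi_1,\dots,\varphi_m$ with a common response time,

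$$R(\varphi_i,0,0)=r_0,\qquad \Theta_i:=T(\varphi_i,0,0).\tag{3}$$

Suppose further that on disjoint boxes $Q_i=\{|\psi-\varphi_i|,|y|,|y'|\le\ell\}$ the functions $T$ and $Y$ are $C^1$ and satisfy

$$|\alpha|\le1-\kappa,\qquad |Y|\le\frac\ell2,\qquad |T_y|,|T_{y'}|,|Y_\psi|,|Y_y|,|Y_{y'}|\le\varepsilon\le\frac{\kappa^2}{200},\tag{4}$$

with $0<\kappa<1$. The norms are Euclidean, and the coordinate $y$ may be scaled at will. The parameter $\varepsilon$ measures the memory of the oscillator. Put

$$b_i=\max_{Q_i}\operatorname{artanh}\alpha,\qquad \varepsilon_*=90\,\varepsilon/\kappa^4 .$$

Under (3) and (4) the following statements hold [Appendices A–C].

**(I) Stability.** *For a regime lying in the boxes, let $\bar b$ be the mean of $\operatorname{artanh}\alpha_j$ over its $P+1$ ISIs. If $\bar b<-\varepsilon_*$, the regime is stable. If $\bar b>\varepsilon_*+\gamma$ with $\gamma>0$, and $P\ge P_0(\kappa,\gamma)$, it has a multiplier outside the unit circle.*

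**(II) Number of stable regimes.** *For any probability vector $p$ with $\sum p_ib_i<-\varepsilon_*$,*

$$\liminf_{\tau\to\infty}\frac{\ln\mathcal N(\tau)}{\tau}\ \ge\ \frac{-\sum p_i\ln p_i}{\sum p_i\Theta_i}.\tag{5}$$

**(III) Basins.** *If in addition $\alpha\le-\kappa$ on the boxes, each regime constructed for (II) attracts, up to a time shift, all initial data of (2) that differ from it by $|\Delta t_j|+|\Delta y_j|\le\ell/5$ at every spike.*

For the phase model it was observed in [4] that stability does not depend on the order of the ISIs. Statement (I) shows that, with memory, long patterns are still governed by a single average, up to the margin $\varepsilon_*$. Statement (III) is relevant to the use of the loop as a memory device: all spikes may be displaced at once, by an amount independent of the delay, without loss of the stored pattern.

The exponent in (5) cannot be improved in general. Consider a phase model with $Z\in C^1[0,1]$, $Z(0)=Z(1)=0$, and $f(\varphi)=\varphi+Z(\varphi)\in(0,1)$ for $0<\varphi<1$. Call distinct phases $\varphi_i\in(0,1)$ and probabilities $p_i$ *admissible* if

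$$f(\varphi_1)=\dots=f(\varphi_m),\qquad |Z'(\varphi_i)|<1,\qquad \sum p_i\operatorname{artanh}Z'(\varphi_i)<0 .$$

Taking the supremum over all admissible choices, define

$$h(Z)=\sup\frac{-\sum p_i\ln p_i}{\sum p_i\,[1-Z(\varphi_i)]}.\tag{6}$$

We call $Z$ *nondegenerate* if it is real-analytic on $[0,1]$, if $Z''\ne0$ wherever $Z'=-1$, and if $f$ is injective on the set where $Z'\in\{-1,0,1\}$.

**(IV) Exact exponent.** *For a phase model with a nondegenerate PRC,*

$$\lim_{\tau\to\infty}\frac{\ln\mathcal N(\tau)}{\tau}=h(Z).$$

*For any PRC as above, let $T^0(\psi,y,y')$ be a $C^1$ function with $T^0(\psi,0,0)=1-Z(\psi)$, and let $h'<h(Z)$. Then all oscillators with $(T,Y)$ in a fixed $C^1$ neighborhood of $(T^0,0)$ satisfy $\mathcal N(\tau)\ge e^{h'\tau}$ for all large $\tau$.*

This is proved in Appendix D. There we also show that $h(Z)>0$ whenever $Z'<-1$ at some phase and $Z'<1$ at all later phases. This covers the PRC $0.1\sin^q(\pi\varphi)$ of [4] for every $q$ above the critical value, including the range where chaos was reported.

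Finally, we turn to the FitzHugh–Nagumo oscillator, the type of system used in the experiment of [4]:

$$\nu\dot u=u-u^3/3-v,\qquad \dot v=u+a,\qquad |a|<1 .\tag{7}$$

A spike is an upward crossing of $u=0$, and it causes a kick $u\mapsto u-A$ after the delay $\tau$. For $|v|<2/3$ let $u_-(v)<u_0(v)<u_+(v)$ be the roots of $u-u^3/3=v$. The gap $u_+-u_0$ decreases from $\sqrt3$ to $0$ on $0\le v\le2/3$. Hence for $0<A<\sqrt3$ it equals $A$ at a unique level $v_A\in(0,2/3)$. Define

$$L_\pm(v)=\int_{-2/3}^{v}\frac{dv'}{|u_\pm(v')+a|},\qquad T_A=L_+(v_A)+L_-(v_A),\qquad T_0=L_+(\tfrac23)+L_-(\tfrac23).$$

Here $T_0$ is the free period in the limit $\nu\to0$, and $T_A<T_0$ is the duration of a cycle cut short at the level $v_A$. Let $h$ be the positive root of

$$e^{-hT_A}+e^{-hT_0}=1 .\tag{8}$$

This is Shannon's capacity of a noiseless channel with two symbols of durations $T_A$ and $T_0$ [9].

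**(V) FitzHugh–Nagumo oscillator.** *Let $|a|<1$, $0<A<\sqrt3$ and $h'<h$. For every sufficiently small $\nu>0$, one has $\mathcal N(\tau)\ge e^{h'\tau}$ for all sufficiently large $\tau$. The same holds if the kick is replaced by a sufficiently short rectangular pulse of the same area, or by the smooth feedback (E.3). The allowed pulse width does not depend on $\tau$.*

The proof is given in Appendix E. Since $T_A<T_0$, Eq. (8) gives $h>\ln2/T_0$. The loop therefore stores more than one bit per free period, however weak the pulses are, provided the time scales are sufficiently separated. In excitable memories a bit is the presence or absence of a spike [3]. Here the oscillator fires in every cycle, and the bits are the lengths of the ISIs.

To conclude, exponentially many stable jittering regimes coexist at every large delay in an open class of oscillators of any dimension. The class includes the FitzHugh–Nagumo relaxation oscillator, and the exponent is exact for nondegenerate phase models.

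Our count concerns regimes of period $P+1$ with one pulse per ISI, and other attractors may add to it. For $d>1$ we have only a lower bound, and the thresholds for $\nu$ and $\tau$ in (V) are not estimated. The Hodgkin–Huxley model of [4] is not covered, since its synaptic current does not vanish between spikes.

## Appendix A: Construction and count of the regimes

In this section we derive (II) from (I). We continue all patterns at once from the memoryless case, as is done for weakly coupled bistable units [10]. Throughout the appendices $N=P+1$. We use the inequality

$$\frac{\alpha}{1+\alpha}\le\operatorname{artanh}\alpha,\qquad|\alpha|<1.\tag{A.1}$$

It holds because the right side minus the left side vanishes at $0$ and has a derivative with the sign of $\alpha$.

Let $r\in[r_-,r_+]$, where $r_\pm=r_0\pm\kappa\ell/2$. On $Q_i$ we have $R_\psi=-1-\alpha\le-\kappa$ and

$$|R(\varphi_i,y,y')-r|\le\kappa\ell/2+2\varepsilon\ell\le0.51\,\kappa\ell .$$

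So the equation $R=r$ has a unique solution $\psi=\Psi_i(r,y,y')$ in $Q_i$. It satisfies $|\Psi_i-\varphi_i|\le0.51\,\ell$ and has Lipschitz constant $\varepsilon/\kappa$ in each of $y$ and $y'$.

Given a word $\sigma\in\{1,\dots,m\}^N$, consider the equations

$$y_{j+1}=Y(\psi_j,y_j,y_{j+1}),\qquad \psi_j=\Psi_{\sigma_j}(r,y_j,y_{j+1}),\qquad j\in\mathbb Z/N\mathbb Z .$$

The right-hand side maps the set $\max|y_j|\le\ell$ into the set $\max|y_j|\le\ell/2$. Its Lipschitz constant in the maximum norm is at most $2\varepsilon(1+\varepsilon/\kappa)<1$. Hence there is a unique solution, continuous in $r$. Set

$$t_{j+1}-t_j=r+\psi_j,\qquad \tau_\sigma(r)=\sum_j(r+\psi_j)-r .$$

Then $t_{j-P}+\tau_\sigma(r)-t_j=\psi_j$ and $y_{j-P}=y_{j+1}$. We have thus obtained a regime at the delay $\tau_\sigma(r)$.

Next we show that a prescribed delay is attained. The ISI $r+\psi_j$ differs by at most $2\varepsilon\ell/\kappa$ from $\Theta_{\sigma_j}(r)$, where $\Theta_i(r):=r+\Psi_i(r,0,0)$. We have $\Theta_i(r_0)=\Theta_i$ and, by (A.1),

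$$\Theta_i'(r)=\frac{\alpha}{1+\alpha}\le b_i .$$

Assume that $\sum_jb_{\sigma_j}\le-gN$ with $g>\varepsilon_*$. Then $2\varepsilon\ell/\kappa\le g\kappa\ell/4$. With $\tau^0_\sigma=\sum_j\Theta_{\sigma_j}-r_0$ we obtain

$$\tau_\sigma(r_+)\le\tau_\sigma^0-\frac{g\kappa\ell N}4,\qquad \tau_\sigma(r_-)\ge\tau_\sigma^0+\frac{g\kappa\ell N}4 .$$

So the word is realized at every delay with $|\tau-\tau_\sigma^0|\le g\kappa\ell N/4$, and the regime is stable by (I).

Now fix $g$ with $\varepsilon_*<g<-\sum p_ib_i$. For a given $\tau$, take all words in which the letter $i$ occurs $n_i=\lfloor p_i\tau/\sum_kp_k\Theta_k\rfloor$ times. They satisfy $\tau-\tau^0_\sigma=O(1)$, and for large $\tau$ also $\sum b_{\sigma_j}\le-gN$. Thus all of them are realized by stable regimes at this delay. Since the boxes are disjoint, words give the same regime only if they are cyclic shifts of each other. Hence

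$$\mathcal N(\tau)\ge\frac1N\,\frac{N!}{n_1!\cdots n_m!},$$

and Stirling's formula gives (5).

## Appendix B: Multipliers of the jittering regimes

In this section we prove (I). Let $X_j=(\xi_j,\eta_j)$ be a perturbation of $(t_j,y_j)$. The linearization of (2) reads

$$\begin{aligned}\xi_{j+1}&=(1+\alpha_j)\xi_j-\alpha_j\xi_{j-P}+T_y\eta_j+T_{y'}\eta_{j-P},\\ \eta_{j+1}&=Y_\psi(\xi_{j-P}-\xi_j)+Y_y\eta_j+Y_{y'}\eta_{j-P},\end{aligned}\tag{B.1}$$

with all derivatives taken at step $j$. The number $1/z$ is a multiplier over $N$ steps if and only if there is a nonzero complex solution with $X_{j-P}=zX_{j+1}$. This substitution removes the delay:

$$\begin{aligned}(1+\alpha_jz)\xi_{j+1}&=(1+\alpha_j)\xi_j+T_y\eta_j+zT_{y'}\eta_{j+1},\\ \eta_{j+1}&=Y_\psi(z\xi_{j+1}-\xi_j)+Y_y\eta_j+zY_{y'}\eta_{j+1}.\end{aligned}\tag{B.2}$$

We reduce (B.2) to a scalar equation by means of an invariant complex cone, an idea used for matrix products in [11].

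**One step.** Let $|z|\le\rho:=1+\kappa/2$ and $\|X\|=\max(|\xi|,|\eta|)$. Then $\kappa/2\le|1+\alpha_jz|\le2$, and (B.2) gives

$$\tfrac\kappa2|\xi_{j+1}|\le(2+\varepsilon)\|X_j\|+\tfrac32\varepsilon\|X_{j+1}\|,\qquad|\eta_{j+1}|\le\varepsilon\big(2\|X_j\|+3\|X_{j+1}\|\big).$$

Since $\varepsilon\le\kappa^2/200$, it follows that

$$\|X_{j+1}\|\le\frac5\kappa\|X_j\|,\qquad|\eta_{j+1}|\le\frac{17\varepsilon}\kappa\|X_j\|.\tag{B.3}$$

In particular, $X_j=0$ forces $X_{j+1}=0$. So (B.2) is uniquely solvable for $X_{j+1}$, and the solution is holomorphic in $z$.

If $\zeta_j=\eta_j/\xi_j$ satisfies $|\zeta_j|\le1$, the first equation of (B.2) gives

$$\frac{\xi_{j+1}}{\xi_j}=\frac{1+\alpha_j}{1+\alpha_jz}(1+\beta_j),\qquad|\beta_j|\le\frac{2\varepsilon}\kappa .\tag{B.4}$$

Thus $|\xi_{j+1}|\ge\kappa|\xi_j|/3$ and $|\zeta_{j+1}|\le51\varepsilon/\kappa^2\le0.255$. The map $\zeta_j\mapsto\zeta_{j+1}$ is holomorphic in the unit ball. By Cauchy's estimate, it contracts the ball $|\zeta|\le1/2$ by a factor of at most $0.51$.

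There is therefore exactly one $N$-periodic sequence $\zeta_j(z)$ in the unit ball. As a uniform limit of iterates, it is holomorphic in $|z|<\rho$ and real for real $z$. At $z=1$ it is given by the time shift $X_j=(1,0)$, so $\beta_j(1)=0$.

**Characteristic equation.** Let $1/z$ be a multiplier with $|z|\le1$. The corresponding $X_j$ are all nonzero. If $|\eta_j|>|\xi_j|$ held for all $j$, then $X_j$ would decay by (B.3), contrary to $\|X_{j+N}\|=\|X_j\|/|z|$. Hence $|\zeta_j|\le1$ for one $j$, and then for all $j$, so that $\zeta_j=\zeta_j(z)$.

Multiplying (B.4) over a period, we find that for $0<|z|\le1$ the number $1/z$ is a multiplier if and only if

$$w(z):=z\,e^{E(z)}\prod_{j=1}^N\frac{1+\alpha_j}{1+\alpha_jz}=1,\qquad E(z)=\sum_{j=1}^N\ln\big(1+\beta_j(z)\big).\tag{B.5}$$

Each such multiplier has a one-dimensional eigenspace.

**Stability.** We have $|E|\le3\varepsilon N/\kappa$ in $|z|<\rho$ and $E(1)=0$. Therefore $E=\sum_{k\ge1}e_k(z^k-1)$, with real coefficients $|e_k|\le3\varepsilon N\kappa^{-1}\rho^{-k}$. We now use

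$$1-\cos k\omega\le k^2(1-\cos\omega),\qquad \sum_k k^2\rho^{-k}=\frac{\rho(\rho+1)}{(\rho-1)^3}\le\frac{30}{\kappa^3},$$

and obtain

$$|\operatorname{Re}E(e^{i\omega})|\le N\varepsilon_*(1-\cos\omega).$$

Next, $\ln|1+\alpha e^{i\omega}|=\frac12\ln(1+\alpha^2+2\alpha\cos\omega)$ is concave in $\cos\omega$. It lies above its chord between $\cos\omega=\pm1$:

$$\ln|1+\alpha e^{i\omega}|\ge\ln(1+\alpha)-(1-\cos\omega)\operatorname{artanh}\alpha .$$

Both estimates contain the same factor $1-\cos\omega$, which is why the tolerance does not depend on $N$. Together they give

$$\ln|w(e^{i\omega})|\le N(\bar b+\varepsilon_*)(1-\cos\omega).$$

If $\bar b<-\varepsilon_*$, the maximum principle yields $|w|<1$ in the closed unit disc, except at $z=1$.

It remains to exclude a Jordan block at the multiplier $1$. Such a block would give a real solution of (B.1) with $X_{j+N}=X_j+(1,0)$. The periodic quantities $\eta_j$ and $s_j=\xi_{j-P}-\xi_j=\xi_{j+1}-\xi_j-1$ would then satisfy

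$$(1+\alpha_j)s_j=-1+T_y\eta_j+T_{y'}\eta_{j+1},\qquad \eta_{j+1}=Y_\psi s_j+Y_y\eta_j+Y_{y'}\eta_{j+1}.$$

The second equation gives $\max|\eta_j|\le2\varepsilon\max|s_j|$. The first then gives $\max|s_j|\le2/\kappa$, so $|\eta_j|\le1$. By (A.1),

$$1=\sum_{j=1}^N(s_j+1)\le\sum_{j=1}^N\frac{\alpha_j}{1+\alpha_j}+\frac{2\varepsilon N}\kappa\le N(\bar b+\varepsilon_*)<0,$$

which is a contradiction.

**Instability.** We need the following fact, which is used again in Appendix D.

(M) *Let $\Omega$ be a domain that contains a punctured disc $0<|z|<s$ but not $0$. The functions holomorphic in $\Omega\cup\{0\}$ that vanish exactly at $0$ and never equal $1$ are locally uniformly bounded in $\Omega$.*

Indeed, these functions omit $0$ and $1$ in $\Omega$, so they form a normal family by Montel's theorem [12]. If they were not locally bounded, a sequence of them would tend to infinity locally uniformly. Eventually $|w|>1$ on $|z|=s/2$, and Rouché's theorem would give a solution of $w=1$.

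Suppose now that there are regimes with $N\to\infty$ and $\bar b>\varepsilon_*+\gamma$ that have no multiplier outside the unit circle. Their functions $w$ satisfy (M) in the punctured unit disc. On the other hand,

$$\ln|w(-1)|\ge2N\bar b-3\varepsilon N/\kappa\ge2\gamma N .$$

The derivative of $N^{-1}\ln(w/z)$ is bounded in the closed unit disc by a constant depending only on $\kappa$. So $w\to\infty$ at a fixed interior point near $-1$, contrary to (M). This completes the proof of (I).

## Appendix C: Basins of attraction

In this section we prove (III). Let $(\xi_j,\eta_j)$ now be the finite difference between a solution and the regime. As long as their arguments lie in the same box, the difference satisfies (B.1) with the derivatives averaged along a segment. The averaged coefficients obey (4) and $\alpha_j\le-\kappa$.

Put $U_j=\xi_j+|\eta_j|$ and $\lambda_j=1+\alpha_j+\varepsilon\operatorname{sgn}(\xi_j-\xi_{j-P})$. Both $\lambda_j$ and $1-\lambda_j$ are at least $\kappa-\varepsilon$, and

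$$\begin{aligned}U_{j+1}&\le\lambda_j\xi_j+(1-\lambda_j)\xi_{j-P}+2\varepsilon\big(|\eta_j|+|\eta_{j-P}|\big)\\&\le\lambda_jU_j+(1-\lambda_j)U_{j-P}-\tfrac\kappa2|\eta_j| .\end{aligned}\tag{C.1}$$

The same argument applies to $-\xi_j+|\eta_j|$. Hence the bound $|\xi_j|+|\eta_j|\le\ell/5$ passes to the next step. The solution stays in the boxes, because $|\psi_j-\varphi_{\sigma_j}|\le0.51\ell+0.4\ell$ and $|y_j|\le0.7\ell$.

By (C.1), the maximum $V_j=\max(U_{j-P},\dots,U_j)$ is nonincreasing, so it has a limit $V$. Iterating (C.1) gives $V_j-U_{j+k}\ge(\kappa/2)^k(V_j-U_j)$, whence

$$V_j-V_{j+P}\ge(\kappa/2)^P(V_j-U_j).$$

Thus $U_j\to V$. Then (C.1) forces $\eta_j\to0$, and so $\xi_j\to V$. The solution converges to the regime shifted in time by $V$.

## Appendix D: The exponent of the phase model

**Lower bound and robustness.** In the phase model $R=1-f$ and $\alpha=Z'$. Fix an admissible choice whose ratio in (6) exceeds $h'$. Choose $\kappa$ with $|Z'(\varphi_i)|<1-\kappa$. Then choose $0<\varepsilon\le\kappa^2/200$ with $\sum p_i\operatorname{artanh}Z'(\varphi_i)<-\varepsilon_*$.

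Rescale $y$ so that the $y$- and $y'$-derivatives of $T^0$ are below $\varepsilon/2$ near the points $(\varphi_i,0,0)$, and take $\ell$ small. The inequalities required in (II) then hold strictly for $(T^0,0)$. They persist under $C^1$-small changes of $(T,Y)$. Since $R_\psi\le-\kappa$, a small shift of the $\varphi_i$ restores (3). This proves the second part of (IV) and the lower bound in the first.

**Positivity.** Let $Z'(\varphi_0)<-1$, and let $Z'<1$ on $(\varphi_0,1)$. Let $\hat\varphi$ be the leftmost maximizer of $f$ on $[0,\varphi_0]$. Then $f'(\hat\varphi)=0$ and $f(\hat\varphi)>f(\varphi_0)$. By Sard's theorem there are regular values $c<f(\hat\varphi)$ arbitrarily close to $f(\hat\varphi)$.

The first root of $f=c$ is close to $\hat\varphi$, so $-1<Z'<0$ there. The last root lies to the right of $\varphi_0$, so $|Z'|<1$ there. These two phases are admissible if the second has a small positive weight. Hence $h(Z)>0$.

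**Slopes outside $[-1,1]$.** For arbitrary slopes, the determinant of the cyclic system (B.2) in the phase model is

$$\prod_j(1+\alpha_jz)-z\prod_j(1+\alpha_j).$$

For a stable regime it has no zeros in $|z|<1$. We claim that a slope $\alpha$ with $|\alpha|>1$ occurs in a stable regime at most $n_0$ times per period, where $n_0$ depends only on $Z$.

If some $\alpha_j=-1$, no such slope can occur at all. Otherwise consider $w$ from (B.5) with $E=0$. It satisfies (M) in the punctured unit disc with the real points $|z|\ge1/\max(1,\max|Z'|)$ removed. Hence $|w(i/2)|<C_0$ for all stable regimes.

Suppose that $\alpha$ occurs $n$ times. Then $z_1=-1/\alpha\in(-1,1)$ is a pole of $w$ of order $n$. The segment from $z_1$ to $i/2$ contains a point $z$ with $|w(z)|=C_0$. Write $s=\operatorname{Im}z$. Then $|z-z_1|^2\le5s^2$, and the disc of radius $s$ around $z$ lies in the upper half of the unit disc, where $w$ omits $0$ and $1$.

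Landau's theorem bounds the derivative of such a function at the center of the disc: $s|w'(z)|\le C_1$, with $C_1$ depending only on $C_0$ [12]. Since all poles of $w$ are real,

$$\operatorname{Im}\frac{w'}{w}=-\frac{s}{|z|^2}+\sum_{\alpha_j\ne0}\frac{s}{|z+1/\alpha_j|^2}\ge\frac{n/5-1}{s}.$$

Thus $n\le5(1+C_1/C_0)$, as claimed.

**Upper bound.** Let $Z$ be nondegenerate. Divide $[0,1]$ into the finitely many intervals of monotonicity of $f$, attaching the critical points to the increasing ones. Denote the inverse branches by $\varphi_i(c)$.

In any regime $f(\psi_j)$ has a constant value $c$. The regime is thus determined by $c$ and a word in the branches. If branch $i$ occurs $n_i$ times, then

$$\sum_in_i\,[1-Z(\varphi_i(c))]=\tau+1-c .$$

For a stable regime, $c$ is an isolated root of this equation. The number of isolated roots is bounded independently of $(n_i,\tau)$, because the fibers of a globally subanalytic family have a uniformly bounded number of components [13]. Also $N=O(\tau)$, since $\min(1-Z)>0$. So only polynomially many combinations $(n_i,c)$ occur at each delay, and each accounts for at most $N!/\prod n_i!$ regimes.

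Along any sequence $\tau\to\infty$, take the combination with the most stable regimes. Pass to a subsequence with $n_i/N\to p_i$ and $c\to c_*$. Along it, the upper limit of $\tau^{-1}\ln\mathcal N$ is at most the ratio in (6), evaluated at $p$ and the limiting phases $\varphi_i^*$. We must show that this ratio is at most $h(Z)$.

This is clear if only one $p_i$ is positive, so assume there are at least two. By the claim above, the branches with $p_i>0$ eventually have $|Z'(\varphi_i(c))|\le1$. They are therefore increasing branches, and their limiting phases are distinct. In particular $0<c_*<1$. Put $\alpha_i^*=Z'(\varphi_i^*)$. There are two cases.

(a) Suppose that the level $c_*$ contains a point with $Z'=-1$. By nondegeneracy, all other limiting slopes lie in $(-1,1)$. Give the increasing branch adjacent to that point a small positive weight if it has none, and move $c$ slightly from $c_*$ into the range of that branch. Its $\operatorname{artanh}Z'$ is then arbitrarily large and negative. So admissible choices approximate the ratio.

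(b) Otherwise, all $|1+\alpha_j|$ stay away from zero. For nonreal $z$ in the unit disc, the boundedness of $w(z)$ gives

$$\sum_ip_i\ln\frac{1+\alpha_i^*}{|1+\alpha_i^*z|}=\lim\frac{\ln|w(z)|}N\le0 .$$

Letting $z\to-1$, we find that no $\alpha_i^*$ equals $1$ and that $\sum p_i\operatorname{artanh}\alpha_i^*\le0$. At most one $\alpha_i^*$ vanishes, so at least one is negative. An arbitrarily small increase of its weight makes the choice admissible.

This completes the proof of (IV).

## Appendix E: FitzHugh–Nagumo oscillator

In this section we verify (3) and (4) for system (7). We use the classical description of relaxation oscillations [14]:

(S) *As $\nu\to0$, trajectories of (7) converge to singular ones, together with their travel times. A singular trajectory jumps horizontally to an outer branch, drifts along it with $\dot v=u_\pm+a$, and jumps to the other branch at the fold. The jumps take time $o(1)$. The convergence is uniform on bounded time intervals and for initial points in compact sets disjoint from the closed middle branch. The period of the limit cycle tends to $T_0$.*

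Here $\Sigma=\{u=0,\ v<0\}$, and $y$ is the deviation of $v$ from its value on the cycle. We fix a small $\theta>0$ and then let $\nu\to0$. We write $R(\psi)$ for the response time at $y=0$.

**The first phase.** Let $\psi_A=L_+(v_A)$. At a fixed phase $\psi\in(\psi_A,\psi_A+\theta]$, the kick carries the state across the middle branch. The trajectory reaches the line $u=-1$ in time $o(1)$, and

$$R(\psi)\to L_-\big(L_+^{-1}(\psi)\big),\tag{E.1}$$

which is an increasing function of $\psi$. At a fixed phase slightly below $\psi_A$, the state returns to the right branch and does not reach $u=-1$ within time $\theta$.

For all phases within $\theta$ of $\psi_A$, we have $v=v_A+O(\theta)>0$ during the time $\theta$ after the kick. In that time no spike occurs, and any crossing of $u=-1$ is transversal.

Let $\psi'$ be the largest phase below $\psi_A+\theta$ whose trajectory does not reach $u=-1$ in a time less than $\theta$. Then $\psi'\to\psi_A$. By continuity, this trajectory reaches the line at time exactly $\theta$. Until then $\dot v\ge-(1-a)$, so it arrives with $v\ge v_A-(1-a)\theta-o(1)$. From there (S) applies. Since $0<L_-'\le1/(\sqrt3-a)$ for $v\ge0$,

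$$R(\psi')\ge L_-(v_A)+\theta\,\frac{\sqrt3-1}{\sqrt3-a}-o(1)\ge L_-(v_A)+\frac\theta4 .$$

Compare this with (E.1) at $\psi_A+\gamma$, where $\gamma\ll\theta$ is fixed. The mean value theorem gives a phase with $R'<-1$. Comparing $\psi_A+\gamma$ with $\psi_A+\theta$ gives a phase with $R'>0$. The function $R$ is smooth on $[\psi',\psi_A+\theta]$, so this interval contains a phase $\varphi_1$ with $R'(\varphi_1)=-1/2$. At this phase

$$\alpha=-\tfrac12,\qquad r_0:=R(\varphi_1)=L_-(v_A)+O(\theta),\qquad\Theta_1=T_A+O(\theta).$$

**The second phase.** After a kick received on the left branch at a level $v$ near $v_A$, the state returns to that branch, and $R\to L_-(v)$. By the intermediate value theorem there is such a phase $\varphi_2$ with $R(\varphi_2)=r_0$. It has $\Theta_2=T_0+o(1)$. Thus (3) holds.

**Bounds on the derivatives.** Between their two spikes, the trajectories for $\varphi_1$ and $\varphi_2$ satisfy $\int(1-u^2)_+dt\le\theta+o(1)$. After the kick, both cross the segment

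$$S=\{v=0,\ |u+\sqrt3|\le1/2\}.$$

The variational equation of (7) gives

$$\frac d{dt}\big(\nu\,\delta u^2+\delta v^2\big)=2(1-u^2)\,\delta u^2 .$$

Along any trajectory with $\int(1-u^2)_+dt\le3\theta$, the linearized flow between any two times therefore has norm at most $\nu^{-1/2}e^{3\theta/\nu}$. For bounded trajectories and times, variation of constants bounds the second derivative of the flow by $O(\nu^{-5/2}e^{9\theta/\nu})$.

The kick is a translation, and $S$ and $\Sigma$ are crossed at speeds bounded away from zero. The chain rule and implicit differentiation thus give an absolute constant $K$ such that, for small $\nu$, the number $\Lambda=e^{K\theta/\nu}$ bounds:

- the first and second derivatives of $T$;
- the derivatives of the trajectory, and of its crossing point with $S$, with respect to $(\psi,y)$;
- the derivative of the travel time from $S$ to $\Sigma$ with respect to the starting point.

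These bounds hold throughout $|\psi-\varphi_i|,|y|\le\Lambda^{-2}$. To see this, move along a segment from $(\varphi_i,0)$, and compare the pieces before and after the kick separately. While the integral stays below $3\theta$, the trajectory stays within $O(\Lambda^{-1})$ of the original one. Its crossings then persist, and the integral changes by $o(1)$. So the integral never reaches $3\theta$.

**Loss of memory.** For a planar vector field $F$, a displacement $\delta x$ of the starting point $x$ displaces the crossing point with a transversal line by

$$\pm\exp\Big(\int\operatorname{div}F\,dt\Big)\,\frac{\det(F(x),\delta x)}{F_\perp},$$

where $F_\perp$ is the crossing speed. This follows from Liouville's formula. In our case $\operatorname{div}F=(1-u^2)/\nu$.

By (S), there is $c>0$, depending only on $a$ and $A$, such that $\int(1-u^2)dt\le-2c$ on the way from any point of $S$ to $\Sigma$. The same holds on the way from the kick at $\varphi_2$ to $S$. Both transition maps therefore have derivatives at most $e^{-c/\nu}$. The segment $S$ has length $1$ and meets the cycle, so

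$$|Y|\le e^{-c/\nu},\qquad|Y_\psi|,|Y_y|\le\Lambda e^{-c/\nu}.\tag{E.2}$$

We take $\theta$ so small that $4K\theta<c$.

**The slope at the second phase.** Measure $t$ from the kick at $\varphi_2$, and let $(\delta u,\delta v)$ be the derivative of the trajectory with respect to $\psi$. Initially it equals the velocity on the cycle, so $\nu\,\delta u(0)=o(1)$ and $\delta v(0)=u_-+a+o(1)$. Until $S$ is reached, $k:=u^2-1\ge1$. Solving $\nu\,\delta\dot u=-k\,\delta u-\delta v$ and integrating $\delta\dot v=\delta u$, we get

$$\delta v(t)=\delta v(0)+o(1)-\int_0^t\Big[\frac1\nu\int_s^te^{-\int_s^{t'}k/\nu}\,dt'\Big]\delta v(s)\,ds .$$

The bracket lies in $[0,1]$. For $0<s<t$ it equals $1/(u_-^2-1)+o(1)$, with $u_-$ taken at time $s$ on the singular trajectory. By Gronwall's inequality, $\delta v$ is within $o(1)$ of the solution of $\delta\dot v=-\delta v/(u_-^2-1)$ with initial value $u_-+a$. That solution is the slow velocity $u_-+a$ itself.

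The time from the previous spike to $S$ therefore has $\psi$-derivative $1-\delta v/\dot v=o(1)$. The remaining time, from $S$ to $\Sigma$, has $\psi$-derivative at most $\Lambda^2e^{-c/\nu}=o(1)$. Hence $\alpha\to0$ at $\varphi_2$.

**Verification of (4).** Take $\ell=\Lambda^{-2}$ and use the coordinate $\Lambda^2y$ on $\Sigma$. In this coordinate, the derivative bounds and (E.2) give, for small $\nu$,

$$|T_y|\le\Lambda^{-1},\qquad|Y|\le\Lambda^2e^{-c/\nu}<\frac\ell2,\qquad|Y_\psi|,|Y_y|\le\Lambda^3e^{-c/\nu}\le\Lambda^{-1}.$$

Moreover, $\alpha$ varies by $O(\Lambda^{-1})$ on each box. So (4) holds strictly with $\kappa=1/3$ and $\varepsilon=2\Lambda^{-1}$. As $\nu\to0$, we have $b_1\to-\operatorname{artanh}\frac12$, $b_2\to0$ and $\varepsilon_*\to0$.

We may thus apply (II) with $p_1=e^{-hT_A}$ and $p_2=e^{-hT_0}$. The entropy of this vector is $h(p_1T_A+p_2T_0)$, so the right-hand side of (5) equals $h+O(\theta)+o(1)$. It exceeds $h'$ if first $\theta$ and then $\nu$ are small enough. This proves (V) for kicks.

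**Pulses of finite width.** Fix such a $\nu$. A rectangular pulse adds $-A/\Delta$ to $\dot u$ for a time $\Delta$. In the time variable $t/\Delta$, the vector field during the pulse is $(-A,0)+O(\Delta)$ in $C^1$. Hence $(T,Y)$ converges in $C^1$ to its value for the kick as $\Delta\to0$.

To obtain a smooth equation of the form (1), add to $\dot u$ the term

$$-\frac A{\nu\Delta}\,\chi\Big(\frac{u_\tau}\Delta\Big)\,\chi_1(v_\tau)\,\Big(u_\tau-\frac{u_\tau^3}3-v_\tau\Big),\qquad (u_\tau,v_\tau)=(u,v)(t-\tau).\tag{E.3}$$

Here $\chi$ is a smooth function of unit integral supported in $[1,2]$. The smooth cutoff $\chi_1$ equals $1$ near $-2/3$ and vanishes for $v\ge-1/3$. During the pulse we use $s=u_\tau/\Delta$ as the time variable. The vector field becomes $(-A\chi(s),0)+O(\Delta)$ in $C^1$, including its dependence on $y'$, and the same convergence follows.

In both cases the strict inequalities persist for small $\Delta$, and a small shift of $\varphi_2$ restores (3). None of these conditions involves $\tau$. This completes the proof of (V).
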